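# Lower semicontinuity in BV with respect to arbitrary measures: the sharp condition at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kristensen and Lahti proved that a nonnegative quasiconvex functional of linear growth, defined with respect to a measure $\mu$, is weakly* lower semicontinuous in BV, provided that $\mathcal L^n\ll\mu$ and that the integrand has a continuous recession function. They asked whether these two assumptions are necessary. We remove the first, allow signed integrands, and replace the second by a convexity condition on the lower recession function at rank-one matrices. For autonomous integrands, and more generally for integrands that are asymptotically continuous in $x$, this condition is necessary and sufficient for lower semicontinuity with respect to every $\mu$. It is not automatic: we construct a smooth coercive quasiconvex integrand for which lower semicontinuity fails for a measure with a smooth, almost everywhere positive density.

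## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be bounded and open. Let $\mathbb M=\mathbb R^{N\times n}$ with the Euclidean norm, and let $\Lambda\subset\mathbb M$ be the cone of matrices of rank at most one. Throughout, *lsc* means sequentially weakly* lower semicontinuous in $BV(\Omega;\mathbb R^N)$, and *sublinear* means finite, convex and positively $1$-homogeneous.

For $F:X\times\mathbb M\to\mathbb R$, where $X=\Omega$ or $X=\overline\Omega$, put
$$
F^\#(x,A)=\limsup_{t\to\infty}\frac{F(x,tA)}t,\qquad
F_\#(x,A)=\liminf_{y\to x,\ t\to\infty}\frac{F(y,tA)}t .
$$
The value $y=x$ is allowed in the second limit, so $F_\#\le F^\#$. For a vector measure $\theta$ we write $F^\#(x,\theta)$ for the measure $F^\#(x,d\theta/d|\theta|)\,|\theta|$.

Given a finite positive Radon measure $\mu$ on $\Omega$, let $D^{s,\mu}u$ be the part of $Du$ that is singular with respect to $\mu$, and define
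$$
E[u]=F\Big(x,\frac{dDu}{d\mu}\Big)\mu+F^\#(x,D^{s,\mu}u),\qquad \mathcal F_\mu(u)=E[u](\Omega).
$$
If $\Omega$ is Lipschitz with inner normal $\nu_\Omega$ and $X=\overline\Omega$, define also
$$
\overline{\mathcal F}_\mu(u)=\mathcal F_\mu(u)+\int_{\partial\Omega}F^\#(x,u\otimes\nu_\Omega)\,d\mathcal H^{n-1}.
$$

### Known results

For $\mu=\mathcal L^n$ and autonomous quasiconvex $F\ge0$ of linear growth, $\mathcal F_\mu$ is lsc by Ambrosio and Dal Maso [AD]. No further condition at infinity is needed. Fonseca and Müller [FM] allowed continuous dependence on $x$ and $u$. Kristensen and Rindler [KR] treated signed Carathéodory integrands for which the *strong recession function*
$$
F^\infty(x,A)=\lim_{y\to x,\ A'\to A,\ t\to\infty}\frac{F(y,tA')}{t} \tag{1}
$$
exists and is continuous. Later work treats PDE-constrained measures [ADR], more general $u$-dependence [RS], and Young measures that record oscillation at infinity [Se]. These lower semicontinuity results all use Lebesgue measure as the reference measure.

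For general $\mu$, the best result that I know is the following.

**Theorem (Kristensen–Lahti [KL, Theorem 1.1]).** *Let $\Omega$ be Lipschitz and $\mathcal L^n\ll\mu$. Let $F$ be $\mu\times\mathcal B(\mathbb M)$-measurable, with $0\le F\le M(1+|A|)$ and $F(x,\cdot)$ quasiconvex for all $x\in\overline\Omega$. If (1) exists and is continuous, then $\overline{\mathcal F}_\mu$ is lsc.*

At the end of their Section 3, the authors ask whether $\mathcal L^n\ll\mu$ and the hypothesis on the recession function are necessary. We answer both questions.

### New results

We use the following hypotheses.

* **(F1)** $|F(x,A)|\le M(1+|A|)$. The function $F(x,\cdot)$ is rank-one convex for every $x$, and quasiconvex for $\mathcal L^n$-a.e. $x$.
* **(F2)** For each $A$, the function $F(\cdot,A)$ is $\mu$-measurable and $F^\#(\cdot,A)$ is Borel. Given (F1), this holds whenever $F$ is Borel.
* **(R)** For every $x\in X$ and $\xi\in\Lambda$ there is a linear function $P:\mathbb M\to\mathbb R$ with
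$$P\le F_\#(x,\cdot)\ \text{ on }\mathbb M,\qquad P(\xi)=F^\#(x,\xi).$$

**Theorem 1 (sufficiency).** *Let $\mu$ be any finite positive Radon measure on $\Omega$, and let $F$ satisfy (F1), (F2) and (R).*

*(a) If $F\ge0$, then $\mathcal F_\mu$ is lsc.*

*(b) If $\Omega$ is Lipschitz and $X=\overline\Omega$, then $\overline{\mathcal F}_\mu$ is lsc, with no sign condition on $F$.*

If (1) exists, then $F_\#=F^\#=F^\infty$ is rank-one convex and $1$-homogeneous, and (R) follows from the theorem of Kirchheim and Kristensen, quoted as (T2) below. So Theorem 1 contains the Kristensen–Lahti theorem. It also allows recession functions that are discontinuous in $x$. For example, $w(x)f(A)$ satisfies (R) if $f\ge0$ does and $w\ge0$ is bounded and lower semicontinuous.

**Theorem 2 (necessity).** *Let $F$ be Borel and satisfy (F1) and*
$$
\lim_{y\to x,\ |A|\to\infty}\frac{|F(y,A)-F(x,A)|}{|A|}=0\qquad\text{for all }x\in\Omega. \tag{2}
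$$
*Suppose that (R) fails at some point of $\Omega$. Then there is $a\in C^\infty(\mathbb R^n;[0,1])$, positive off a hyperplane, such that for $\mu=a\mathcal L^n$ neither $\mathcal F_\mu$ nor (when defined) $\overline{\mathcal F}_\mu$ is lsc. Alternatively, one can take $a\in L^1(\Omega)$ with $a\ge1$.*

Condition (2) holds for all autonomous integrands and for all integrands satisfying (1). For autonomous integrands we obtain a complete characterization.

**Corollary 3.** *Let $\Omega$ be Lipschitz and let $F:\mathbb M\to\mathbb R$ be continuous with linear growth. The following are equivalent.*

1. *$\overline{\mathcal F}_\mu$ is lsc for every finite positive Radon measure $\mu$.*
2. *$\overline{\mathcal F}_\mu$ is lsc whenever $\mu=a\mathcal L^n$ with $a\in C^\infty(\mathbb R^n)$ and $a>0$ a.e.*
3. *$F$ is quasiconvex, and $F_\#$ has a supporting linear function at every rank-one matrix.*

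Indeed, for quasiconvex $F$ we have $F_\#=F^\#$ on $\Lambda$ by rank-one convexity, so the last condition is (R). Theorem 1 gives $3\Rightarrow1$, and $1\Rightarrow2$ is trivial. If 2 holds, then the choice $a=1$ and Morrey's classical necessity argument give quasiconvexity, and Theorem 2 gives (R).

Condition (R) is strictly weaker than the existence of (1), but it does not follow from quasiconvexity.

**Theorem 4 (examples).** *Let $n,N\ge2$. There are quasiconvex $F_1,F_2\in C^\infty(\mathbb M)$, with $m|A|\le F_i(A)\le M(1+|A|)$ for some $m>0$ and without strong recession functions, such that $F_1$ satisfies (R) and $F_2$ does not.*

Thus the Kristensen–Lahti theorem becomes false if the recession hypothesis is simply deleted, even when $\mu$ is equivalent to $\mathcal L^n$ and has a smooth bounded density. Our characterization concerns lower semicontinuity for *all* $\mu$. For a particular measure, such as $\mathcal L^n$, condition (R) need not be necessary.

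Section 7 extends the Kristensen–Lahti theorem to $\mathcal A$-free measures, again with arbitrary $\mu$.

### Method and credit

The main step is Proposition 8. It produces quasiconvex minorants whose behaviour at infinity is governed by the *lower* recession function. Its proof uses a Lipschitz truncation, in the tradition of Acerbi and Fusco [AF], built from the heat semigroup so that it almost decreases certain nonconvex energies.

The heat flow was used by Gennaioli and Rindler [GR] to prove the Vanishing Mass Conjecture, and by Bruno and Pasqualotto [BP] to verify quasiconvexity. Proposition 8 is related to the inequality for pure concentrations in [GR, Proposition 3.1], but here oscillation and concentration must be treated together. In Section 5 we differentiate energy measures as in [FM], and we follow [KL] in applying Alberti's theorem to a whole sequence at once.

## 2. Quoted results

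Let $Q=(0,1)^n$; *periodic* means $\mathbb Z^n$-periodic. We use standard facts on BV and Besicovitch differentiation from [AFP], and on quasiconvexity from [Da]. In particular, quasiconvexity may be tested with periodic Lipschitz maps.

A rank-one convex $g\le M(1+|\cdot|)$ is $\sqrt nM$-Lipschitz. To see this, note that its slopes along rank-one lines are bounded by $M$, and change one column at a time.

* **(T1)** (Alberti [Al].) For $v\in BV$, the matrix $dD^sv/d|D^sv|$ lies in $\Lambda$ at $|D^sv|$-a.e. point. Here $D^sv$ is the singular part with respect to $\mathcal L^n$.
* **(T2)** (Kirchheim–Kristensen [KK, Theorem 1.1].) Let $h$ be a positively $1$-homogeneous real function on a finite-dimensional space, convex along all lines with direction in a spanning cone. At each point $\xi$ of that cone there is a linear $P\le h$ with $P(\xi)=h(\xi)$.
* **(T3)** (Ambrosio–Dal Maso [AD]; see also [AFP, Section 5.5].) Let $g\ge0$ be quasiconvex with linear growth, and put $g(Dv)=g(\nabla v)\mathcal L^n+g^\#(D^sv)$. For every ball $B$, the map $v\mapsto g(Dv)(B)$ is lsc on $BV(B;\mathbb R^N)$.
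* **(T4)** (Dacorogna [Da, Chapter 6].) If $h$ is continuous and bounded below, then
$$h^{qc}(A)=\inf\Big\{\int_Qh(A+\nabla\varphi)\,dx:\varphi\in C_c^\infty(Q;\mathbb R^N)\Big\}$$
is quasiconvex.

## 3. Heat-convex integrands

Call $(X_1,\dots,X_n)\in\mathbb M^n$ *compatible* if $X_ie_k=X_ke_i$ for all $i,k$. The partial derivatives of a smooth gradient field are compatible. For such a tuple write
$$\mathcal D\Phi=\sum_{i=1}^nD^2\Phi(A)[X_i,X_i].$$
We call $\Phi:\mathbb M\to[0,\infty)$ *heat-convex* if it is Lipschitz, vanishes at $0$, is smooth off $0$, and satisfies $\mathcal D\Phi\ge0$ for all $A\neq0$ and all compatible tuples. Let $\gamma$ be the standard Gaussian measure on $\mathbb R^n$.

**Lemma 5.** *Let $\Phi$ be heat-convex and $v=A_0+\nabla\varphi$, with $\varphi$ smooth and periodic. Then for all $x\in\mathbb R^n$ and $\rho\ge0$,*
$$
\Phi\Big(\int v(x+\rho z)\,d\gamma(z)\Big)\le\int\Phi(v(x+\rho z))\,d\gamma(z). \tag{3}
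$$
*Moreover, $\Phi$ is quasiconvex.*

*Proof.* Let $\theta$ be smooth, convex, nondecreasing and zero near $0$. Then $\Psi=\theta\circ\Phi$ is smooth, and $\mathcal D\Psi\ge0$ everywhere. The field $V(x,t)=\int v(x+\sqrt t z)\,d\gamma(z)$ is a gradient in $x$ and solves $\partial_tV=\frac12\Delta V$. Hence
$$(\partial_t-\tfrac12\Delta)\Psi(V)=-\tfrac12\sum_iD^2\Psi(V)[\partial_iV,\partial_iV]\le0.$$
The maximum principle on the torus gives (3) for $\Psi$. Letting $\theta(t)\to\max\{t,0\}$ uniformly gives (3) for $\Phi$. As $\rho\to\infty$, (3) becomes $\Phi(A_0)\le\int_Q\Phi(v)$. ∎

We record three computations. For $A\ne0$ put $r=|A|$ and $\hat A=A/r$. Write $X_i=s_i\hat A+Y_i$ with $Y_i\perp A$, and let $s=(s_1,\dots,s_n)$ and $|Y|^2=\sum_i|Y_i|^2$. For a radial function,
$$
\mathcal D[\psi(|\cdot|)]=\psi''(r)|s|^2+\psi'(r)|Y|^2/r. \tag{4}
$$
Next let $q$ be positively $1$-homogeneous and smooth off $0$, and let $c\in C^\infty(\mathbb R)$. The product rule and the identity $Dq(A)[\hat A]=q(\hat A)$ give
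$$
\begin{gathered}
\mathcal D[c(\log|\cdot|)q]=c\,\mathcal Dq+\mathcal R/r,\\
\mathcal R=(c''+c')q(\hat A)|s|^2+2c'\sum_is_iDq(\hat A)[Y_i]+c'q(\hat A)|Y|^2,
\end{gathered} \tag{5}
$$
with $c,c',c''$ evaluated at $\log r$. Also $|\mathcal Dq|\le C_q|Y|^2/r$, because $D^2q(A)[A,\cdot]=0$.

Finally, compatibility implies
$$
\operatorname{dist}(\hat A,\Lambda)\,|s|\le\sqrt2\,|Y|. \tag{6}
$$
Indeed, $s_i\hat Ae_k-s_k\hat Ae_i=Y_ke_i-Y_ie_k$. Squaring and summing over $i,k$ gives $2(|s|^2-|\hat As|^2)\le4|Y|^2$. If $s\neq0$ and $e=s/|s|$, then $|s|^2-|\hat As|^2=|s|^2|\hat A-(\hat Ae)\otimes e|^2$. This proves (6).

### Proof of Theorem 4

Choose $c\in C^\infty(\mathbb R;[0,1])$ with $c(t)=0$ for $t\le1$ and $c(t)=\sin^2(\log t)$ for $t\ge2$. Then $|c'|+|c''|\le C/t$ for $t\ge1$. Let
$$\psi(r)=\frac2\pi\int_0^r\arctan(\operatorname{arsinh}\rho)\,d\rho .$$
This function is smooth, even and convex, and $\psi(r)/r\to1$ as $r\to\infty$. There is $c_0>0$ such that $\psi'(r)\ge c_0$ and $r\psi''(r)\ge c_0t^{-2}$ whenever $t=\log r\ge1$.

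Let $q$ be positively $1$-homogeneous, smooth off $0$, and zero on $\Lambda$. For small $\kappa>0$ put
$$\Phi(A)=\psi(|A|)+\kappa\,c(\log|A|)\,q(A),\qquad\Phi(0)=0.$$
Then $\Phi$ is smooth and Lipschitz, and $\Phi\ge\frac12\psi(|\cdot|)$. In the ball where $\log|A|<1$ it is convex.

Since $q$ is Lipschitz and vanishes on $\Lambda$, (6) gives $|q(\hat A)||s|\le C|Y|$. For $t=\log r\ge1$, formulas (4) and (5) therefore give
$$
r\,\mathcal D\Phi\ge c_0\big(t^{-2}|s|^2+|Y|^2\big)-C\kappa\big(t^{-1}|s||Y|+|Y|^2\big)\ge0
$$
if $\kappa$ is small. By Lemma 5, $F=1+\Phi$ is quasiconvex. It has the required growth, and
$$F_\#=|\cdot|+\kappa\min\{q,0\},\qquad F^\#=|\cdot|+\kappa\max\{q,0\}.$$
So $F$ has no strong recession function unless $q\equiv0$.

Let $J(A)=A_{11}A_{22}-A_{12}A_{21}$. Define $F_1$ by the choice $q=J^2/|A|^3$. Then $(F_1)_\#=|\cdot|$, and (R) holds.

Define $F_2$ by the choice $q=J/|A|$. Let $\xi=e_1\otimes e_1$ and $A_\pm=\xi\pm\tau e_2\otimes e_2$. For small $\tau>0$,
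$$
(F_2)_\#(A_+)+(F_2)_\#(A_-)=2\sqrt{1+\tau^2}-\frac{\kappa\tau}{\sqrt{1+\tau^2}}<2=2F_2^\#(\xi).
$$
Since $A_++A_-=2\xi$, condition (R) fails. ∎

The same computations let us pass slowly from one sublinear function to another.

**Lemma 6.** *Let $0\le H\le K$ be sublinear, with $H=K$ on $\Lambda$, and let $\varepsilon>0$. There are a heat-convex $\Phi$ and $R_0>1$ such that*
$$\Phi(A)\ge K(A)\ \text{ for }|A|\le1,\qquad\Phi(A)\le H(A)+4\varepsilon|A|\ \text{ for }|A|\ge R_0.$$

*Proof.* The sublinear functions $H_0=H+2\varepsilon|\cdot|$ and $K_0=\max\{H_0,K+\varepsilon|\cdot|\}$ agree on a conical neighbourhood of $\Lambda\setminus\{0\}$.

We use a standard regularization of sublinear functions (compare [Sc]):
$$g^\circ(A)=\int g(A+WA)\,\varrho(W)\,dW,$$
where $\varrho$ is a radial mollifier on the space of linear maps $W:\mathbb M\to\mathbb M$. If $g$ is sublinear, so is $g^\circ$. For $A\neq0$, rotation invariance shows that $W\hat A$ has a smooth compactly supported density $\varrho_1$ independent of $A$. Thus
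$$g^\circ(A)=|A|^{-Nn}\int g(A')\,\varrho_1\big((A'-A)/|A|\big)\,dA'$$
is smooth off $0$.

Put $H_1=H_0^\circ$, $K_1=K_0^\circ$ and $q=K_1-H_1$. If the support of $\varrho$ is small, then $0\le H_1\le H+3\varepsilon|\cdot|$ and $K_1\ge K$, and for some $\alpha>0$ the function $q$ vanishes where $\operatorname{dist}(\hat A,\Lambda)<\alpha$.

Given $\beta>0$, take $R_0$ large and $c\in C^\infty(\mathbb R;[0,1])$ with $c=1$ on $(-\infty,0]$, $c=0$ on $[\log R_0,\infty)$ and $|c'|+|c''|\le\beta$. Set
$$\Phi(A)=\varepsilon|A|+H_1(A)+c(\log|A|)q(A).$$
This function is nonnegative and Lipschitz, and it satisfies the two stated bounds. By (4) and (5),
$$
\mathcal D\Phi=(1-c)\mathcal DH_1+c\,\mathcal DK_1+\frac{\varepsilon|Y|^2+\mathcal R}{r}\ge\frac{\varepsilon|Y|^2+\mathcal R}{r}.
$$
If $\operatorname{dist}(\hat A,\Lambda)<\alpha$, then $\mathcal R=0$. Otherwise (6) gives $|\mathcal R|\le C(q,\alpha)\beta|Y|^2$. So $\Phi$ is heat-convex for small $\beta$. ∎

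## 4. Truncation and quasiconvex minorants

The essential feature of the next lemma is the coefficient $1$ in front of the integral on the right of (iii).

**Lemma 7.** *There is $C_*=C_*(n)\ge1$ with the following property. Let $v=A_0+\nabla\varphi$, with $\varphi$ smooth and periodic, and let $I=\int_Q|v|$, $\lambda>|A_0|$ and $0<\delta\le\frac12$. Then there are a measurable $Z\subset Q$ and a periodic Lipschitz map $\psi$ such that $w=A_0+\nabla\psi$ satisfies:*

*(i) $|Z|\le C_*I/\lambda$, and a.e. on $Q\setminus Z$ we have $w=v$ and $|v|\le\lambda$;*

*(ii) $|w|\le C_*\delta^{-n}\lambda$ a.e.;*

*(iii) for every heat-convex $\Phi$ with Lipschitz constant $L$,*
$$\int_Z\Phi(w)\le\int_Z\Phi(v)+C_*\delta LI.$$

*Proof.* Constants $C$ depend only on $n$. Let $G$ be the closed periodic set of points $x$ such that the mean of $|v|$ over every ball centred at $x$ is at most $\lambda$. Put $Z=Q\setminus G$. Then $|v|\le\lambda$ on $G$, and the weak-type maximal inequality for periodic functions gives $|Z|\le CI/\lambda$.

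If $G=\emptyset$, take $\psi=0$; then (iii) follows from the quasiconvexity of $\Phi$. Otherwise put
$$d(x)=\operatorname{dist}(x,G),\qquad T_zx=x+\delta d(x)z,\qquad\psi(x)=\int\varphi(T_zx)\,d\gamma(z).$$
The map $\psi$ is periodic and Lipschitz, and it equals $\varphi$ on $G$. This proves (i). Since $\int z\,d\gamma=0$, for a.e. $x$ we have
$$
w(x)=\int v(T_zx)\,d\gamma(z)+\delta\int\big(v(T_zx)z\big)\otimes\nabla d(x)\,d\gamma(z). \tag{7}
$$

Let $x\in Z$ and $s_0=1/(2\delta)\ge1$. A ball $B(x,\rho)$ with $\rho\ge d(x)/2$ lies in a ball of radius $3\rho$ centred in $G$. Hence
$$
\int_{|z|<s}|v(T_zx)|\,dz\le C\lambda s^n\qquad\text{for }s\ge s_0. \tag{8}
$$
Summing over dyadic annuli gives
$$
\int_{|z|\ge s_0}(1+|z|)|v(T_zx)|\,d\gamma(z)\le C\lambda\sum_{k\ge0}(2^ks_0)^{n+1}e^{-(2^ks_0)^2/2}\le C\delta\lambda. \tag{9}
$$
Now (7), (9) and (8) with $s=s_0$ give (ii).

To prove (iii), apply (3) with $\rho=\delta d(x)$ to the first term of (7). Using (9) and $0\le\Phi\le L|\cdot|$, we get for a.e. $x\in Z$
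$$
\Phi(w(x))\le\int_{|z|<s_0}\big[\Phi(v(T_zx))+L\delta|z||v(T_zx)|\big]\,d\gamma(z)+CL\delta\lambda. \tag{10}
$$
For $|z|<s_0$, the map $T_z$ is the identity plus a periodic $\frac12$-Lipschitz map. It is therefore a bi-Lipschitz homeomorphism of the torus. It fixes $G$ pointwise, so it preserves the complement of $G$. Its Jacobian is
$$1+\delta z\cdot\nabla d\ge1-\delta|z|\ge(1+2\delta|z|)^{-1}.$$
Thus $\int_Zh(T_zx)\,dx\le(1+2\delta|z|)\int_Zh$ for every periodic measurable $h\ge0$. Integrating (10) over $Z$ gives
$$\int_Z\Phi(w)\le\int_Z\Phi(v)+CL\delta I+CL\delta\lambda|Z|.$$
Since $\lambda|Z|\le CI$, this proves (iii). ∎

**Proposition 8.** *Let $f:\mathbb M\to\mathbb R$ be quasiconvex with linear growth. Let $H$ be sublinear, with $H\le f_\#$ on $\mathbb M$ and $H=f^\#$ on $\Lambda$. For every $A_0\in\mathbb M$ and $\varepsilon>0$ there are $R\ge0$ and a quasiconvex $g$, bounded below by an affine function, such that*
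$$g\le\min\{f,H+R\}+\varepsilon|\cdot|,\qquad g(A_0)\ge f(A_0).$$

*Proof.* Subtract a linear minorant of $H$ from both $f$ and $H$, and a constant from $f$. We may then assume that $H\ge0$ and $f(0)=0$. Define
$$K(A)=\sup_{A'\in\mathbb M,\ t>0}\frac{f(A'+tA)-f(A')}t$$
(compare the convex deficiency integrand of [KRa]). This function is sublinear, with $K\ge f$ and $K\ge f^\#\ge H$. For $A\in\Lambda$ the difference quotients increase to $f^\#(A)$ as $t\to\infty$. Hence $K=H$ on $\Lambda$.

By Lemma 6 there is a heat-convex $\Phi$ with $\Phi(A)\ge K(A)$ for $|A|\le1$ and $\Phi(A)\le H(A)+\frac\varepsilon4|A|$ for $|A|\ge R_0$. Let $L$ be a Lipschitz constant for both $f$ and $\Phi$. Choose parameters in the following order.

* Take an integer $m\ge2$ such that $\delta=1/m$ satisfies $(3C_*+2)L\delta\le\varepsilon/2$. Put $\Theta=C_*\delta^{-n}R_0$.
* Take $\lambda_1>|A_0|$ such that $H(A)\le f(A)+\frac\varepsilon4|A|$ for $|A|\ge\lambda_1$. This is possible because $H\le f_\#$ and $f$ is Lipschitz. Put $\lambda_{k+1}=\Theta\lambda_k/\delta$.
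* Take $R\ge0$ such that $f(A)\le H(A)+R$ for $|A|\le\Theta\lambda_m$.

Let $p=\min\{f,H+R\}$. We claim that
$$
f(A_0)\le\int_Q\big(p(v)+\varepsilon|v|\big)\,dx \tag{11}
$$
for every $v=A_0+\nabla\varphi$ with $\varphi$ smooth and periodic.

Let $I=\int_Q|v|$. The sets $\{x\in Q:\delta\lambda_k<|v|\le\Theta\lambda_k\}$, $1\le k\le m$, are disjoint. So for some $\lambda=\lambda_k$,
$$
\int_{Q\cap\{\delta\lambda<|v|\le\Theta\lambda\}}|v|\le\delta I. \tag{12}
$$
Apply Lemma 7 with this $\lambda$. Put $\ell=C_*\delta^{-n}\lambda$ and $\Phi_\ell=\ell\,\Phi(\cdot/\ell)$, which is heat-convex and $L$-Lipschitz. Since $|w|\le\ell$, we have $f(w)\le K(w)\le\Phi_\ell(w)$. Quasiconvexity of $f$ and Lemma 7 give
$$
f(A_0)\le\int_Qf(w)\le\int_{Q\setminus Z}f(v)+\int_Z\Phi_\ell(v)+C_*\delta LI. \tag{13}
$$
We estimate the integrands on three sets.

* On $Q\setminus Z$ we have $|v|\le\lambda$, so $f(v)=p(v)$.
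* On $Z\cap\{|v|>\Theta\lambda\}$ we have $\Phi_\ell(v)\le H(v)+\frac\varepsilon4|v|\le p(v)+\frac\varepsilon2|v|$.
* On $Z'=Z\cap\{|v|\le\Theta\lambda\}$ we have $\Phi_\ell(v)\le f(v)+2L|v|=p(v)+2L|v|$. Moreover, by (12),
$$\int_{Z'}|v|\le\delta\lambda|Z|+\delta I\le(C_*+1)\delta I.$$

Inserting these estimates in (13) proves (11).

The function $p+\varepsilon|\cdot|$ is continuous, and it is nonnegative for $|A|\ge\lambda_1$. It is therefore bounded below. By (T4) and (11), $g=(p+\varepsilon|\cdot|)^{qc}$ has the required properties. ∎

## 5. Proof of Theorem 1

We first prove a local statement.

**Proposition 9.** *Assume (F1), (F2) and (R) on $\Omega$. If $u_j\overset*\rightharpoonup u$ in $BV(\Omega;\mathbb R^N)$ and $E_j:=E[u_j]\overset*\rightharpoonup E$ as measures on $\Omega$, then $E\ge E[u]$.*

*Proof.* Write $\mu=a\mathcal L^n+\mu^s$, and define
$$
f_y(A)=\begin{cases}a(y)F(y,A/a(y)),&a(y)>0,\\ F^\#(y,A),&a(y)=0.\end{cases}
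$$
This is Lebesgue measurable in $y$, and $|f_y(A)|\le M(a(y)+|A|)$. All the functions $F(y,\cdot)$, $F^\#(y,\cdot)$ and $f_y$ are $L$-Lipschitz, with $L=\sqrt nM$. If $D^*v$ denotes the part of $Dv$ that is singular with respect to $\mathcal L^n+\mu$, then
$$
E[v]=f_y(\nabla v)\,\mathcal L^n+F\Big(y,\frac{dDv}{d\mu^s}\Big)\mu^s+F^\#(y,D^*v). \tag{14}
$$

Pass to a subsequence with $|Du_j|\overset*\rightharpoonup\sigma$, and let $\sigma^*$ be the part of $\sigma$ that is singular with respect to $\mathcal L^n+\mu$. We have $|Du|\le\sigma$ and $|E|,|E[u]|\le M(\mu+\sigma)$. It therefore suffices to prove
$$
\frac{dE}{d\omega}\ge\frac{dE[u]}{d\omega}\qquad\omega\text{-a.e.} \tag{15}
$$
for each of the three mutually singular measures $\omega=\sigma^*,\ \mu^s,\ \mathcal L^n$.

We work at points $x$ where the relevant Besicovitch derivatives exist and are finite. We compute them along balls $B=B(x,r)\Subset\Omega$ with $(\mu+\sigma)(\partial B)=0$, which excludes only countably many radii. For such balls,
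$$E_j(B)\to E(B),\qquad Du_j(B)\to Du(B),\qquad|Du_j|(B)\to\sigma(B).$$

For $x\in\Omega$, let $H_x$ be the supremum of the linear functions below $F_\#(x,\cdot)$. By (R), $H_x$ is sublinear, $H_x\le F_\#(x,\cdot)$, and $H_x=F^\#(x,\cdot)$ on $\Lambda$.

For every $\varepsilon>0$ there are a neighbourhood $U$ of $x$ and $C_0\ge0$ such that, for all $y\in U$ and $A\in\mathbb M$,
$$
H_x(A)-\varepsilon|A|\le\min\big\{F(y,A)+C_0,\ \ F^\#(y,A),\ \ f_y(A)+C_0a(y)\big\}. \tag{16}
$$
To prove the first bound, suppose that $y_k\to x$ and $H_x(A_k)-\varepsilon|A_k|>F(y_k,A_k)+k$. Then $|A_k|\to\infty$. By the uniform Lipschitz bound, any limit point $A$ of $A_k/|A_k|$ satisfies $H_x(A)-\varepsilon\ge F_\#(x,A)$, a contradiction. The other two bounds follow by scaling.

In each step below, $x$ is fixed first, then $\varepsilon$, and then $B\subset U$.

**Step 1: $\omega=\sigma^*$.** By (T1), $\xi=\frac{dDu}{d\sigma^*}(x)$ lies in $\Lambda$ for $\sigma^*$-a.e. $x$. Take $P$ from (R), so that $P\le H_x$. By (14) and (16),
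$$P(Du_j(B))\le E_j(B)+\varepsilon|Du_j|(B)+C_0\mu(B).$$
Let $j\to\infty$, divide by $\sigma^*(B)$, and let $r\to0$. Since $d\mu/d\sigma^*=0$ and $d\sigma/d\sigma^*=1$ at $\sigma^*$-a.e. point, we obtain
$$F^\#(x,\xi)=P(\xi)\le\frac{dE}{d\sigma^*}(x)+\varepsilon.$$
Letting $\varepsilon\to0$ gives (15).

**Step 2: $\omega=\mu^s$.** Let $V_y$ be the linear span of $\frac{dDu}{d\mu^s}(y)$ and all the matrices $\frac{dDu_j}{d\mu^s}(y)$. Apply (T1) to the countably many finite rational linear combinations of $u,u_1,u_2,\dots$. Since $\Lambda$ is closed, $V_y\subset\Lambda$ for $\mu^s$-a.e. $y$. The orthogonal projection $\pi_y$ onto $V_y$ is measurable in $y$, by the Gram–Schmidt procedure.

For $\mu^s$-a.e. $x$ we have $V_x\subset\Lambda$ and, for every $R_1>0$,
$$
\frac1{\mu^s(B)}\int_B\Big(\|\pi_y-\pi_x\|+\sup_{|A|\le R_1}|F(y,A)-F(x,A)|\Big)\,d\mu^s(y)\to0\quad\text{as }r\to0. \tag{17}
$$
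Indeed, take a common Lebesgue point of $\pi$ and of the functions $F(\cdot,A)$ with $A$ rational, and use the uniform Lipschitz bound.

Fix such an $x$, and let $A_0=\frac{dDu}{d\mu^s}(x)$. Since $V_x\subset\Lambda$, the function $F(x,\cdot)$ is convex on $V_x$. Let $\alpha+P$ be an affine function on $V_x$ that supports it at $A_0$, with $P$ linear. Then $P\le F^\#(x,\cdot)=H_x$ on $V_x$. By Hahn–Banach, extend $P$ linearly to $\mathbb M$ with $P\le H_x$.

For $y\in U$ put
$$e(y)=\sup_{A\in V_y}\big[\alpha+P(A)-F(y,A)-2\varepsilon|A|\big]^+.$$
By (16), only matrices with $|A|\le R_1:=(|\alpha|+C_0)/\varepsilon$ contribute. Comparing $A\in V_y$ with $\pi_xA\in V_x$ gives
$$e(y)\le(\|P\|+L)R_1\|\pi_y-\pi_x\|+\sup_{|A|\le R_1}|F(y,A)-F(x,A)|.$$
By (17), the $\mu^s$-mean of $e$ over $B$ tends to $0$.

Use the definition of $e$ on the middle term of (14), and use (16) on the other two terms. This gives
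$$
\alpha\mu^s(B)+P(Du_j(B))\le E_j(B)+2\varepsilon|Du_j|(B)+\int_Be\,d\mu^s+C_0\int_Ba\,dy.
$$
Let $j\to\infty$, divide by $\mu^s(B)$, and let $r\to0$. Since $a\mathcal L^n\perp\mu^s$, we get
$$F(x,A_0)=\alpha+P(A_0)\le\frac{dE}{d\mu^s}(x)+2\varepsilon\frac{d\sigma}{d\mu^s}(x).$$
Letting $\varepsilon\to0$ gives (15).

**Step 3: $\omega=\mathcal L^n$.** For $\mathcal L^n$-a.e. $x$, the function $F(x,\cdot)$ is quasiconvex, $x$ is a Lebesgue point of $\nabla u$, and $\mu^s+|D^su|$ has density zero at $x$. As in (17), we may also assume that for every $R_1>0$,
$$
\frac1{|B|}\int_B\Big(|a(y)-a(x)|+\sup_{|A|\le R_1}|f_y(A)-f_x(A)|\Big)\,dy\to0\quad\text{as }r\to0. \tag{18}
$$
The function $f_x$ is quasiconvex; when $a(x)=0$ this follows from Fatou's lemma. Also $(f_x)^\#=F^\#(x,\cdot)$ and $(f_x)_\#\ge H_x$. Proposition 8 therefore gives $R\ge0$ and a quasiconvex $g$, bounded below by an affine function, with
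$$g\le\min\{f_x,H_x+R\}+\varepsilon|\cdot|,\qquad g(\nabla u(x))\ge f_x(\nabla u(x)).$$
In particular, $g$ has linear growth and $g^\#\le H_x+\varepsilon|\cdot|$.

For $y\in U$ put
$$e(y)=\sup_{A\in\mathbb M}\big[g(A)-f_y(A)-3\varepsilon|A|\big]^+.$$
The expression in brackets is at most $f_x(A)-f_y(A)$. By (16), it is also at most $R+C_0a(y)-\varepsilon|A|$. Use the first bound for $|A|\le R_1:=(R+C_0a(x))/\varepsilon$ and the second for $|A|>R_1$. Then
$$e(y)\le C_0|a(y)-a(x)|+\sup_{|A|\le R_1}|f_y(A)-f_x(A)|.$$
By (18), the mean of $e$ over $B$ tends to $0$.

Use the definition of $e$ on the first term of (14), and use (16) on the other two terms. This gives
$$g(Du_j)(B)\le E_j(B)+3\varepsilon|Du_j|(B)+\int_Be\,dy+C_0\mu^s(B).$$
Apply (T3) to $g$ minus an affine minorant, recalling that $Du_j(B)\to Du(B)$. We obtain
$$g(Du)(B)\le E(B)+3\varepsilon\sigma(B)+\int_Be\,dy+C_0\mu^s(B).$$
Dividing by $|B|$ and letting $r\to0$ yields
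$$f_x(\nabla u(x))\le g(\nabla u(x))\le\frac{dE}{d\mathcal L^n}(x)+3\varepsilon\frac{d\sigma}{d\mathcal L^n}(x).$$
Letting $\varepsilon\to0$ gives (15). ∎

*Proof of Theorem 1.* Let $u_j\overset*\rightharpoonup u$. Pass to a subsequence that realizes the lower limit of the energies. The energy measures have bounded total variation, so we may assume that they converge weakly*.

(a) Here $E_j\ge0$. Hence $\liminf_jE_j(\Omega)\ge E(\Omega)\ge E[u](\Omega)$ by Proposition 9.

(b) Take an open ball $\Omega'\supset\overline\Omega$. Extend $u_j$, $u$ and $\mu$ by zero, and put $F(x,A)=M|A|$ for $x\notin\overline\Omega$. Since $F_\#\le M|\cdot|$, this does not change $F_\#$ on $\overline\Omega$. So (F1), (F2) and (R) hold on $\Omega'$.

The zero extension of $v\in BV(\Omega;\mathbb R^N)$ has derivative $Dv+v\otimes\nu_\Omega\,\mathcal H^{n-1}\llcorner\partial\Omega$. Its energy on $\Omega'$ is therefore $\overline{\mathcal F}_\mu(v)$. By the trace theorem, the extended sequence converges weakly* in $BV(\Omega';\mathbb R^N)$. Its energy measures $E_j$ are supported in the compact set $\overline\Omega$. Along a subsequence with $E_j\overset*\rightharpoonup E$ on $\Omega'$, Proposition 9 gives
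$$\overline{\mathcal F}_\mu(u_j)=E_j(\Omega')\to E(\Omega')\ge E[u](\Omega')=\overline{\mathcal F}_\mu(u).\qquad∎$$

## 6. Proof of Theorem 2

We spread a jump over a thin layer with finitely many gradient values. We then choose the density of $\mu$ so that each value is measured at a scale where $F$ is close to its lower recession function.

Suppose that (R) fails at $(x_0,\xi)$. If it fails for $\xi=0$, it fails for every $\xi\in\Lambda$, so assume $\xi\ne0$. After a rigid change of coordinates, $x_0=0$ and $\xi=b\otimes e_n$. Put $f=F(0,\cdot)$ and $h=f_\#$. Then $h$ is Lipschitz and positively $1$-homogeneous, and $h(\xi)=f^\#(\xi)$. By (2), $h=F_\#(0,\cdot)$.

**Step 1: a test map.** Define $h^{qc}$ by the formula in (T4). We claim that $h^{qc}(\xi)<h(\xi)$.

Suppose not. The functions $(\max\{h,-k\})^{qc}$, $k\in\mathbb N$, are quasiconvex and bounded above by $M|\cdot|$, so they are uniformly Lipschitz. They decrease to $h^{qc}$, which is finite at $\xi$. Hence $h^{qc}$ is finite everywhere and rank-one convex. It is positively $1$-homogeneous by its definition. Then (T2) gives a linear $P\le h^{qc}\le h$ with $P(\xi)=h(\xi)$, which contradicts the failure of (R).

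By approximation, there is a continuous, finitely piecewise affine $\varphi$ that vanishes on $\partial Q$ and satisfies $\int_Qh(\xi+\nabla\varphi)<h(\xi)$. Write $\xi+\nabla\varphi=A_k$ on disjoint open sets $Q_1,\dots,Q_m$ that fill $Q$ up to a null set. Extend $\varphi$ periodically. Choose $\varepsilon>0$ so that
$$
\beta:=h(\xi)-\varepsilon|\xi|-\sum_k|Q_k|\big(h(A_k)+\varepsilon|A_k|\big)>0.
$$
By (2), there are $\rho>0$ and $C_0$ such that $[-\rho,\rho]^n\subset\Omega$ and
$$
|F(y,A)-f(A)|\le\varepsilon|A|+C_0\qquad\text{for }y\in[-\rho,\rho]^n,\ A\in\mathbb M. \tag{19}
$$

**Step 2: the sequence.** Let $S=(0,\rho)^{n-1}$ and $|S|=\rho^{n-1}$. Take $t_j>0$ with $\rho/t_j\in\mathbb N$, $t_1\le\rho/2$ and $t_{j+1}<t_j/2$. The layers $\Sigma_j=S\times(t_j,2t_j)$ are disjoint. Define $u=b\,\mathbf 1_{\{x_n>0\}}$ and
$$
u_j(x)=\begin{cases}0,&x\in S\times(0,t_j],\\ (x_n/t_j-1)\,b+\varphi(x/t_j),&x\in\Sigma_j,\\ u(x),&\text{otherwise}.\end{cases}
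$$
Then $\nabla u_j=A_k/t_j$ on disjoint open sets $\Sigma_{jk}\subset\Sigma_j$ with $|\Sigma_{jk}|=t_j|S||Q_k|$, and $\nabla u_j=0$ a.e. elsewhere. The jump of $u$ on $S\times\{0\}$ has been removed. The new jumps lie on $\partial S\times(0,2t_j)$ and have total mass $O(t_j)$. Hence $u_j\overset*\rightharpoonup u$, and $u_j=u$ near $\partial\Omega$.

Choose compact sets $\Gamma_{jk}\subset\Sigma_{jk}$ with $|\Sigma_{jk}\setminus\Gamma_{jk}|\le t_j/j$. Choose $\tau_{jk}>0$ with
$$f(\tau_{jk}A_k)/\tau_{jk}\le h(A_k)+1/j.$$
By the definition of $h$, each $\tau_{jk}$ can be taken arbitrarily large.

Suppose that $\mu=a\mathcal L^n$, where $a\in L^1(\Omega)$ is positive a.e. and
$$
a=a_{jk}:=\frac1{t_j\tau_{jk}}\quad\text{on }\Gamma_{jk}. \tag{20}
$$
Then $\mu(\Sigma_j)\to0$, and the growth bound on $f$ gives
$$
\begin{aligned}
\int_{\Sigma_{jk}}a\,f\Big(\frac{\nabla u_j}a\Big)dx
&\le\frac{|\Gamma_{jk}|}{t_j}\Big(h(A_k)+\frac1j\Big)+M\mu(\Sigma_j)+\frac{M|A_k|}j\\
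&=|S||Q_k|h(A_k)+o(1).
\end{aligned}
$$
Together with (19), this yields
$$
\begin{aligned}
\mathcal F_\mu(u_j)-\mathcal F_\mu(u)
&=\int_{\Sigma_j}a\Big[F\Big(x,\frac{\nabla u_j}a\Big)-F(x,0)\Big]dx-\int_{S\times\{0\}}F^\#(x,\xi)\,d\mathcal H^{n-1}+O(t_j)\\
&\le-\beta|S|+o(1).
\end{aligned}
$$
The boundary terms of $u_j$ and $u$ agree, so neither functional is lsc.

**Step 3: the densities.** It remains to find densities satisfying (20).

For a smooth density, fix the $t_j$ and $\Gamma_{jk}$ first. Take $\chi_{jk}\in C_c^\infty(\Sigma_{jk};[0,1])$ equal to $1$ on $\Gamma_{jk}$. Then take $\tau_{jk}$ so large that $\|a_{jk}\chi_{jk}\|_{C^j}\le2^{-j}$. The set $\{x_n=0\}\cup\bigcup_{j,k}\Gamma_{jk}$ is closed, so it is the zero set of some $a_0\in C^\infty(\mathbb R^n;[0,\frac12])$. The function
$$a=a_0+\sum_{j,k}a_{jk}\chi_{jk}$$
is smooth, takes values in $[0,1]$, is positive off $\{x_n=0\}$, and satisfies (20).

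For a density $a\ge1$, choose $\tau_{jk}\ge2^j$ first, and then $t_j\le\min_k\tau_{jk}^{-1}$. Put $a=a_{jk}$ on $\Sigma_{jk}$ and $a=1$ elsewhere. Then $a\ge1$, and $a$ is integrable because $\int_{\Sigma_j}a\le2^{-j}|S|$. ∎

## 7. PDE-constrained measures

When the strong recession function exists, the proof in Section 5 does not need Proposition 8, and it applies to other differential constraints.

Let $\mathcal A=\sum_{|\alpha|=k}A_\alpha\partial^\alpha$ be a constant-coefficient operator acting on $\mathbb R^d$-valued fields. Assume that $\mathbb A(\eta)=\sum_{|\alpha|=k}\eta^\alpha A_\alpha$ has constant rank for $\eta\ne0$, and that the closed cone $\Lambda_{\mathcal A}=\bigcup_{|\eta|=1}\ker\mathbb A(\eta)$ spans $\mathbb R^d$. A function $f$ is *$\mathcal A$-quasiconvex* if $f(\int_Qv)\le\int_Qf(v)$ for all smooth periodic $v$ with $\mathcal Av=0$.

**Theorem 10.** *Let $\mu$ be any finite positive Radon measure on $\Omega$. Let $F:\Omega\times\mathbb R^d\to[0,\infty)$ have linear growth, be $\mu$-measurable in the first variable, and be uniformly Lipschitz and $\mathcal A$-quasiconvex in the second. Assume that (1) exists and is continuous. Then*
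$$\theta\mapsto\int_\Omega F\Big(x,\frac{d\theta}{d\mu}\Big)d\mu+\int_\Omega F^\infty(x,\theta^{s,\mu})$$
*is sequentially weakly* lower semicontinuous on the finite measures $\theta$ with $\mathcal A\theta=0$.*

*Proof.* We use three known facts.

* Continuous $\mathcal A$-quasiconvex functions are convex in the directions of $\Lambda_{\mathcal A}$; see [ADR].
* If $\mathcal A\theta=0$, then $d\theta^s/d|\theta^s|\in\Lambda_{\mathcal A}$ at $|\theta^s|$-a.e. point [DR].
* The theorem holds when $\mu=\mathcal L^n$, $\Omega$ is a ball and $F$ is continuous [ADR, Theorem 1.2(i)].

By the first fact and (T2), condition (R) holds with $\Lambda_{\mathcal A}$ in place of $\Lambda$. Repeat the proof of Proposition 9 with $\theta_j,\theta$ in place of $Du_j,Du$. Steps 1 and 2 are unchanged, with the second fact replacing (T1).

In Step 3, replace $H_x$ by $F^\infty(x,\cdot)$, for which (16) holds by the same proof. Take $g=f_x$. This function is nonnegative, Lipschitz and $\mathcal A$-quasiconvex, with strong recession function $F^\infty(x,\cdot)$. Hence, for large $R$,
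$$g\le\min\{f_x,F^\infty(x,\cdot)+R\}+\varepsilon|\cdot|.$$
The rest of Step 3 does not use the convexity of $H_x$, and it applies with the third fact replacing (T3). Conclude as in Theorem 1(a). ∎
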